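\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tP}{\tilde{\Psi}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\bM}{\bar{M}}
\newcommand{\ind}{\mathbf{1}}

\title[Modified scattering near an attractive point mass]
{A short proof of modified scattering for the Vlasov-Poisson equation near an attractive point mass}
\author{Claude}
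\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kepka and Widmayer proved that small radial perturbations of an attractive point mass, supported on hyperbolic Kepler orbits, generate unique global solutions of the Vlasov-Poisson equation which scatter after a logarithmic correction. We give a short, self-contained proof. The gravitational field is estimated in physical variables, using the convexity of $|\bx|^2$ along trajectories, and the action-angle variables are controlled by a symbol-type estimate. The argument also gives strong $L^2$ convergence for merely bounded data. Existence, uniqueness and scattering require no vanishing at zero angular momentum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A collisionless gas that moves under its own gravity and that of a point mass at the origin has a distribution function $f(t,\bx,\bv)\geq0$, $(\bx,\bv)\in\R^3\times\R^3$, which solves
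\begin{equation}\label{eq:VP}
\Big(\partial_t+\bv\cdot\nabla_\bx-\frac m2\frac{\bx}{|\bx|^3}\cdot\nabla_\bv\Big)f-\lambda\nabla_\bx\phi\cdot\nabla_\bv f=0,\qquad \Delta\phi=4\pi\int f\,d\bv .
\end{equation}
Here $m,\lambda>0$ are fixed and $\phi$ vanishes at infinity. We consider radially symmetric solutions, that is, solutions invariant under $(\bx,\bv)\mapsto(O\bx,O\bv)$ for $O\in\mathcal O(3)$. For all solutions below $\nabla_\bx\phi$ is continuous and vanishes at the origin, so the point mass feels no force and stays at rest.

Our purpose is to give a simple proof of the stability theorem of Kepka and Widmayer \cite{KW}. We state its qualitative form \cite[Theorem 1.1]{KW} first. The quantitative form \cite[Theorem 1.4]{KW} is contained in Theorem \ref{thm:main} below.

\begin{thm}\label{thm:intro}
Let $\D_0=\{|\bv|^2>m/|\bx|\}$ and let $0\le f_0\in L^\infty_c(\D_0)$ be radially symmetric. For all sufficiently small $\eps>0$ the following holds.
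\begin{enumerate}
\item[(i)] Equation \eqref{eq:VP} has a unique global radial Lagrangian solution with $f(0)=\eps f_0$. It is bounded, and weak-$*$ continuous in time with values in $L^\infty$.
\item[(ii)] There are $f_\infty\in L_c^\infty(\D_0)$ and a map $(\mathscr X,\mathscr V):[0,\infty)\times\D_0\to\D_0$, given by the Kepler flow with a logarithmically corrected time, such that $f(t,\mathscr X(t,\cdot),\mathscr V(t,\cdot))\to f_\infty$ in $L^2$ as $t\to\infty$.
\item[(iii)] If $f_0\in C^1_c(\D_0)$, then $f\in C^1([0,\infty)\times\R^6)$.
\end{enumerate}
\end{thm}

Three comments relate this statement to the one in \cite{KW}.
\begin{enumerate}
\item (Strong convergence) For bounded data, the convergence in \cite{KW} is in the sense of distributions. Here it is strong without any regularity assumption.
\item (Radial orbits) The proofs in \cite{KW} assume that the data vanish at zero angular momentum. Theorem \ref{thm:intro} does not. Characteristics are defined off the null set $\{\bx\wedge\bv=0\}$, which contains all orbits that hit the point mass.
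\item (Topologies) Continuity in time in $L^\infty$ has to be read in the weak-$*$ sense, since a moving patch is not norm continuous. Likewise, $C^1$ regularity is local in phase space. Particles with small angular momentum can reach arbitrarily small radii $r$ in bounded time, and there the support of $f$ has thickness $O(r^{1/2})$ in $|\bv|$, so $\nabla_\bv f$ need not be bounded. If $\operatorname{supp}f_0$ avoids $\{\bx\wedge\bv=0\}$, then $f$ has compact support on bounded time intervals by Lemma \ref{lem:barrier}, and the regularity is uniform.
\end{enumerate}

\medskip\noindent\textbf{Context.}
Near vacuum, decay of small solutions goes back to \cite{BD}, and modified scattering to \cite{CK,IPWW}. The stability of a repulsive point charge was proved in \cite{PW,PWY} by the method of asymptotic actions. This method was carried over to the attractive case in \cite{KW} and to a relativistic model in \cite{Bre}. Global classical solutions for shells around a fixed point mass are constructed in \cite{Sch}, and Lagrangian solutions for bounded radial data without a point mass in \cite{KR}.

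From \cite{KW} we keep the action-angle variables and weights in which the theorem is stated. The comparison with an asymptotic shear flow in Section \ref{sec:scat} also follows \cite{PW,KW}. The convexity of $|\bx|^2$, and the bound on the density through the spread of velocities, were used for repulsive radial plasmas by Horst \cite{Hor} and Pankavich \cite{Pan}. Our uniqueness proof is an $L^1$ estimate on trajectories in the manner of Dobrushin \cite{Dob} and Hauray \cite{Hau}, closed by an Osgood argument; compare \cite{Loe,Mio}. Deducing scattering for rough data from smooth data is Cook's method \cite{Cook}. A related approximation argument appears in \cite{Big}.

\subsection{The radial setting}
Put $r=|\bx|$, $v=\bx\cdot\bv/r$ and $\ell=|\bx\wedge\bv|^2$, and write $4\pi^2f=\mu^2(t,r,v,\ell)$. Then $f\,d\bx d\bv$ becomes $\mu^2\,drdvd\ell$ on $P=\R_+\times\R\times\R_+$, where $\R_+=(0,\infty)$. The potential $\phi=\psi(t,r)$ is determined by the \emph{mass function} $M$ of $\mu$:
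\[
\partial_r\psi=\frac{M}{r^2},\qquad M(t,r)=\int_0^r\!\!\iint\mu^2(t,r',v,\ell)\,dvd\ell\,dr' .
\]
Equation \eqref{eq:VP} says that $\mu$ is constant along the solutions of
\begin{equation}\label{eq:char}
\dot r=v,\qquad \dot v=\frac{\ell}{r^3}-\frac{m}{2r^2}-\frac{\lambda M(t,r)}{r^2},\qquad\dot\ell=0 .
\end{equation}

\begin{defi}\label{def:lag}
A \emph{Lagrangian solution} with datum $\mu_0\in L^2\cap L^\infty(P)$ is a function $\mu(t)=\mu_0\circ Z_t^{-1}$, extended by zero off the range of $Z_t$. Here $Z_t:\{\mu_0\ne0\}\to P$, $t\geq0$, are injective volume preserving maps, and for almost every $z$ the curve $t\mapsto Z_t(z)$ starts at $z$ and solves \eqref{eq:char} in integral form, with $M$ the mass function of $\mu$.
\end{defi}

No regularity of the field and no moment bound is part of this definition. In particular it includes the solutions of \cite[Definition 4.3]{KW}.

Let $H=\frac12(v^2+\ell r^{-2}-mr^{-1})$ be the Kepler energy. In Section \ref{sec:lin} we parametrize $\{H>0\}$ by volume preserving action-angle variables $(r,v)=(R,V)(\vt,a,\ell)$, where $a=\sqrt{2H}$ and the Kepler flow is $\vt\mapsto\vt+at$. For a solution supported in $\{H>0\}$ we set
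\begin{gather*}
\gamma(t,\theta,a,\ell)=\mu\big(t,(R,V)(\theta+at,a,\ell),\ell\big),\\
\Psi(t,\vt,a,\ell)=\psi(t,R(\vt,a,\ell)),\qquad \tP(t,\theta,a,\ell)=\Psi(t,\theta+at,a,\ell).
\end{gather*}
With subscripts denoting partial derivatives, the equation and its characteristics become
\begin{equation}\label{eq:gamma}
\partial_t\gamma+\lambda(\tP_a\gamma_\theta-\tP_\theta\gamma_a)=0,\qquad \dot\theta=\lambda\tP_a,\quad\dot a=-\lambda\tP_\theta .
\end{equation}

\subsection{Overview and ideas of proof}
The argument rests on four observations.

First, the field can be estimated without a bootstrap on norms of $\gamma$. The smallness of the total mass gives a centrifugal barrier, and with Liouville's theorem this bounds $M$ near the origin. Since $r^2$ is convex along hyperbolic trajectories, a particle crosses each sphere at most twice, so its energy barely changes and it escapes. The decay of the field and of its derivative then follows by measuring sets in $(r,v,\ell)$.

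Second, explicit formulas for the second derivatives of $R$ are not needed. In terms of the eccentric anomaly, $R$ and $\vt$ are each a sum of two terms of equal sign. Hence each derivative costs a fixed factor, and one inequality covers all derivatives of $\tP$ for all $\ell$.

Third, a weighted $L^1$ distance between two mass functions is at most the corresponding mean distance between the particles. This gives uniqueness with no need for the monotonicity and comparison properties of $a\mapsto R$ used in \cite{KW}.

Finally, once the field is known, transport followed by the logarithmic shear is a \emph{linear isometry} of $L^2$. Its convergence on smooth functions implies convergence on all functions, so rough data need no separate scattering proof.

\subsection{Main result}
For $z=(\theta,a,\ell)\in\R\times\R_+^2$ and $\delta\in(0,1)$ let $\jb{x}=(2+x^2)^{1/2}$ and
\begin{gather*}
\D(\delta)=\{a\jb\ell^{1/2}\geq\delta\},\qquad \Lambda(z)=\max\{|\theta|,a,a^{-1},\ell\},\\
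\omega=\Big(\frac{a}{a+\jb\ell^{1/2}}\Big)^{1/2},\qquad\chi=\jb\ell^4\jb{\ell^{-1}}^2\jb a^2,\qquad
\|h\|_*=\sum_{w\in\{\chi,\jb\theta^2\}}\big(\|\omega^{-1}wh_\theta\|_{L^2}+\|\omega wh_a\|_{L^2}\big).
\end{gather*}
We write $\mathscr H^1$ for the space of $h\in L^2$ with $h_\theta,h_a\in L^2$, and throughout
\[
T=1+t,\qquad L=\ln(e+t),\qquad S=1+t+r .
\]

\begin{thm}\label{thm:main}
There is $c=c(m,\lambda)>0$ with the following property. Let $\delta\in(0,1)$ and $0<\eps\le c\delta$. Let $\gamma_0$ be supported in $\D(\delta)$, with $|\gamma_0|\le\eps\Lambda^{-30}$.
\begin{enumerate}
\item[(i)] There is a unique global Lagrangian solution with $\gamma(0)=\gamma_0$. It is continuous in $L^2$, bounded and weak-$*$ continuous in $L^\infty$, and $\operatorname{supp}\gamma(t)\subset\D(\delta/2)$. If
\begin{equation}\label{eq:KW}
\big\|\jb\ell^{32}\ell^{-1}(a+a^{-1})^{32}\gamma_0\big\|_{L^\infty}+\big\|\jb\ell^{16}\ell^{-1}\jb\theta^{32}\gamma_0\big\|_{L^\infty}\le\eps,
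\end{equation}
then for all $t\geq0$
\begin{equation}\label{eq:mom}
\begin{gathered}
\|(a+a^{-1})^4\gamma(t)\|_{L^2}+\big\|\jb\ell^{32}\ell^{-1}(a+a^{-1})^{32}\gamma(t)\big\|_{L^\infty}\lesssim\eps,\\
\big\|\jb\ell^{16}\ell^{-1}\jb\theta^{32}\gamma(t)\big\|_{L^\infty}\lesssim\eps L^{32}.
\end{gathered}
\end{equation}
\item[(ii)] There is $\gamma_\infty\in L^2\cap L^\infty$ such that, strongly in $L^2$ as $t\to\infty$,
\[
\hat\gamma(t,\theta,a,\ell):=\gamma\big(t,\theta-\lambda\ln(1+t)\F_\infty(a),a,\ell\big)\to\gamma_\infty(\theta,a,\ell),
\]
where
\begin{equation}\label{eq:Finf}
\F_\infty(a)=-\frac1{a^2}\iiint\ind_{\{\alpha\le a\}}\gamma_\infty^2(\theta,\alpha,\ell)\,d\theta d\alpha d\ell .
\end{equation}
\item[(iii)] If \eqref{eq:KW} holds and $\|\gamma_0\|_*\le\eps\le c\delta^2$, then $\gamma\in C^1([0,\infty);L^2)\cap C([0,\infty);\mathscr H^1)$ and
\begin{gather*}
\|\omega^{-1}\chi\gamma_\theta(t)\|_{L^2}\lesssim\eps,\qquad\|\omega\chi\gamma_a(t)\|_{L^2}+\|\omega^{-1}\jb\theta^2\gamma_\theta(t)\|_{L^2}\lesssim\eps L^2,\\
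\|\omega\jb\theta^2\gamma_a(t)\|_{L^2}\lesssim\eps L^4,\qquad
\|\hat\gamma(t)-\gamma_\infty\|_{L^2}\lesssim\eps^3\delta^{-5/2}L^3T^{-1/2}.
\end{gather*}
\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{eq:KW} by itself implies
\begin{equation}\label{eq:q}
|\gamma_0|\le\eps\min\{1,\ell\}^q\Lambda^{-30}
\end{equation}
with $q=1$, and our standing assumption is \eqref{eq:q} with $q=0$. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.4]{KW}. That theorem assumes \eqref{eq:KW} throughout, with $\eps\le c\delta^2$ in (i) and $\eps\le c\delta^3$ in (ii) and (iii). Its bounds on $\gamma_a$ carry $L^{33}$ and $L^{35}$, and its rate is $\eps^3\delta^{-4}L^{35}T^{-1/2}$.
\end{rem}

\noindent\textbf{Organization of the paper.}
Section \ref{sec:lin} treats the Kepler flow and Section \ref{sec:field} the field. Both theorems are proved in Section \ref{sec:nonlin}. Appendix \ref{app} is needed only for Theorem \ref{thm:intro}(iii), and only when the support of $f_0$ meets $\{\ell=0\}$.

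\subsection{Notations and standard tools}
Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $m$ and $\lambda$ unless stated otherwise. We use Liouville's theorem for locally Lipschitz vector fields, and the Schauder-Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. We also use Osgood's lemma for the increasing concave function
\[
\varphi(x)=x+x\ln(1+1/x),\qquad\varphi(0)=0 .
\]
It says that if $0\le d\le C$ and a bounded function $x\geq0$ satisfies $x(t)\le d+C\int_0^t\varphi(x)\,ds$ on $[0,t_*]$, then $x\le C'd^\beta$, where $C'$ and $\beta\in(0,1)$ depend only on $C$ and $t_*$.

\section{Linearized dynamics}\label{sec:lin}

\subsection{Action-angle variables}
For $a,\ell>0$ let $k=m/(2a^2)$ and $p=(k^2+\ell/a^2)^{1/2}>k$. We use the classical parametrization of hyperbolic orbits \cite[\S15]{LL}:
\begin{equation}\label{eq:xi}
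R=p\cosh\xi-k,\qquad\vt=p\sinh\xi-k\xi,\qquad\xi\in\R .
\end{equation}
Since $\partial_\xi\vt=R\geq p-k>0$, this defines a smooth function $R(\vt,a,\ell)$, even in $\vt$, with $R_\vt=p\sinh\xi/R$. Put $V=aR_\vt$. From $p^2\sinh^2\xi=(R+k)^2-p^2$ we get
\begin{equation}\label{eq:energy}
V^2+\ell R^{-2}-mR^{-1}=a^2 .
\end{equation}
As $\xi$ runs through $\R$, the point $(R,V)$ runs once through this level curve of $H$. Differentiating \eqref{eq:energy} in $\vt$, and then in $a$, gives
\begin{equation}\label{eq:can}
a^2R_{\vt\vt}=aV_\vt=\ell R^{-3}-\tfrac m2R^{-2},\qquad R_\vt V_a-R_aV_\vt=1 .
\end{equation}
So $(\vt,a)\mapsto(R,V)$ is a canonical diffeomorphism onto $\{H>0\}$, and the Kepler flow is $\vt\mapsto\vt+at$. These are the variables of \cite{KW}.

\subsection{Estimates on the action-angle variables}
Let $N=\big(1+m/(a^2R)\big)^{1/2}$.

\begin{lem}\label{lem:R}
For $i+j\le2$ we have
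\begin{equation}\label{eq:symbol}
|\vt|N\lesssim R\lesssim|\vt|+p,\qquad|\partial_\vt^i\partial_a^jR|\lesssim R\,(N/R)^i\,a^{-j}.
\end{equation}
If $\vt\geq p$, then
\begin{equation}\label{eq:far}
|R-\vt|+\vt|R_\vt-1|+a|R_a|\lesssim(p\vt)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Rewrite \eqref{eq:xi} as
\begin{equation}\label{eq:split}
R=(p-k)+p(\cosh\xi-1),\qquad\vt=(p-k)\xi+p(\sinh\xi-\xi),
\end{equation}
and note that $N^2\le1+2p/R$. If $|\xi|\le1$, then $|\vt|\le|\xi|R$ and $p\xi^2\le2R\lesssim p$, so $|\xi|N\lesssim1$. If $|\xi|\geq1$, then $R\approx|\vt|\approx pe^{|\xi|}$ and $N\approx1$. This proves the first claim. By \eqref{eq:energy}, $|R_\vt|\le N$ and $\ell/R^2\le a^2N^2$. Hence \eqref{eq:can} gives $|R_{\vt\vt}|\lesssim N^2/R$.

Let $D$ denote $a\partial_a$ at fixed $(\xi,\ell)$, so that at fixed $(\vt,\ell)$ we have $a\partial_a=D-(D\vt)\partial_\vt$. The positive functions $g$ with $|Dg|+|D^2g|\lesssim g$ form a class closed under sums, products and real powers. It contains $k$ and $\ell/a^2$, hence also $p$ and $p-k=\ell a^{-2}/(p+k)$. In each sum in \eqref{eq:split} the two terms have the same sign. Therefore
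\[
|DR|+|D^2R|\lesssim R,\qquad|D\vt|+|D^2\vt|\lesssim|\vt|\lesssim R/N,\qquad|DR_\vt|=\Big|\frac{Dp}p-\frac{DR}R\Big||R_\vt|\lesssim N .
\]
The remaining cases of \eqref{eq:symbol} follow in turn:
\begin{align*}
aR_a&=DR-(D\vt)R_\vt=O(R),\qquad aR_{\vt a}=DR_\vt-(D\vt)R_{\vt\vt}=O(N),\\
(a\partial_a)^2R&=D^2R-(D^2\vt)R_\vt-(D\vt)(DR_\vt+aR_{\vt a})=O(R).
\end{align*}

Now let $\vt\geq p$, so that $\xi>0$ and $1+\xi\lesssim(\vt/p)^{1/2}$. Since $R-\vt=pe^{-\xi}+k(\xi-1)$, both $R-\vt$ and $D(R-\vt)$ are $O(p(1+\xi))$. Moreover $|R_\vt-1|=|k-pe^{-\xi}|/R\lesssim p/\vt$. Together with $aR_a=D(R-\vt)+(D\vt)(1-R_\vt)$, this gives \eqref{eq:far}.
\end{proof}

The support condition enters through the next lemma.

\begin{lem}\label{lem:D}
On $\D(\delta/2)$ we have $\omega/a\lesssim\delta^{-1/2}$ and
\[
a^{-2}\lesssim\delta^{-2}\min\{\jb\ell,1+R\},\qquad\omega^{-2}\lesssim\delta^{-1}\min\{\jb\ell,1+R\},\qquad N^2\lesssim\delta^{-2}(1+R)/R .
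\]
\end{lem}

\begin{proof}
The bounds not involving $R$ follow from $a\jb\ell^{1/2}\geq\delta/2$ and $\omega^{-2}=1+\jb\ell^{1/2}/a$. By \eqref{eq:energy}, $\jb\ell\lesssim1+R+a^2R^2$. Thus $x=a^2(1+R)$ satisfies $\delta^2\lesssim x+x^2$, so $x\gtrsim\delta^2$. This bounds $a^{-2}$ and $N^2$. Finally, $\jb\ell^{1/2}/a\lesssim R+(1+R)^{1/2}/a\lesssim(1+R)/\delta$.
\end{proof}

\section{Study of the gravitational field}\label{sec:field}

\subsection{Trajectories in a given field}
Let $M(t,r)$ be any Borel function with $0\le2\lambda M\le m$. Along solutions of \eqref{eq:char},
\begin{equation}\label{eq:id}
\frac{d}{dt}(2H)=-\frac{2\lambda Mv}{r^2},\qquad\frac d{dt}\Big(2H-\frac mr\Big)=\frac{(m-2\lambda M)v}{r^2},\qquad\frac{d^2}{dt^2}\frac{r^2}2=2H+\frac{m-2\lambda M}{2r}.
\end{equation}

\begin{lem}[Centrifugal barrier]\label{lem:barrier}
If $\ell>0$ and $2H\le A^2$ at $t=0$, then $\ell\le A^2r^2+2mr$ and $v^2\lesssim A^2+\ell^{-1}$ for all $t\geq0$.
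\end{lem}

\begin{proof}
Consider a maximal time interval on which $v<0$. On it $2H-m/r$ does not increase. If the interval starts at $t=0$, this quantity starts below $A^2$. Otherwise, at the left endpoint $v=0$, and also $\ell\le mr$, because $\ell>mr$ forces $\dot v>0$. Hence $2H-m/r=\ell/r^2-2m/r<0$ there.

In both cases $2H-m/r\le A^2$ on the interval. This gives $r\geq r_*$, where $r_*>0$ solves $\ell=A^2r_*^2+2mr_*$, and then $2H\le A^2+m/r_*$. These two bounds also hold at $t=0$. While $v\geq0$, $r$ does not decrease and $H$ does not increase, so they hold for all times. Finally, $v^2\le2H+m/r$ and $1/r_*\le2m/\ell+|A|\ell^{-1/2}$.
\end{proof}

The lemma also applies backward in time. So if $M$ is Lipschitz, \eqref{eq:char} generates a global flow of volume preserving, locally bi-Lipschitz maps of $P$.

\begin{lem}[Escape]\label{lem:escape}
There are $c_0,C_0>0$, with $2\lambda c_0\le m$, such that the following holds if
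\begin{equation}\label{eq:weak}
0\le M(t,r)\le c_0\delta^2\min\{1,r^{3/2}\}.
\end{equation}
Let a trajectory start at a point with action-angle coordinates $z=(\theta_0,a_0,\ell)\in\D(\delta)$, and let $K\geq\Lambda(z)$. Then $a=\sqrt{2H}$ stays in $[a_0/2,2a_0]$ and has a limit $a_\infty$. Moreover $|r-a_\infty t|\lesssim K^4L$ for all $t\geq0$, and
\begin{align}
S&\lesssim K^4&&\text{for }t\le C_0K^3,\label{eq:early}\\
t/K\lesssim r\lesssim Kt,\qquad|tv-r|&\lesssim K^4L&&\text{for }t\geq C_0K^3.\label{eq:late}
\end{align}
\end{lem}

\begin{proof}
Consider an interval $[0,t]$ on which $a\in[a_0/2,2a_0]$. By \eqref{eq:id}, $(r^2)''\geq a_0^2/2$ there, so $r$ has at most two intervals of monotonicity. Let $r_1$ be its minimum. By \eqref{eq:id}, \eqref{eq:weak} and Lemma \ref{lem:D} at the point where $r=r_1$,
\[
|a^2-a_0^2|\le4\lambda c_0\delta^2\int_{r_1}^\infty\frac{\min\{1,r^{3/2}\}}{r^2}\,dr\lesssim\frac{c_0\delta^2}{1+r_1}\lesssim c_0a_0^2 .
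\]
For small $c_0$, continuity gives $a\in[a_0/2,2a_0]$ for all times.

At $t=0$ we have $r\lesssim|\theta_0|+p\lesssim K^2$ by \eqref{eq:symbol}, and $|rv|\le a_0(r+k)\lesssim a_0K^2$ by \eqref{eq:energy}. Since $|v|\lesssim K$ when $r\geq1$, it follows that $r\lesssim K^2+Kt$, which gives \eqref{eq:early}. Convexity gives $r^2\geq a_0^2t^2/4-Ca_0K^2t$. Thus for $C_0$ large and $t\geq C_0K^3$ we have $r\geq a_0t/4\geq t/(4K)\geq\ell$, and hence $|\dot v|\lesssim r^{-2}\lesssim K^2t^{-2}$. So $v$, and with it $a$, tends to a limit $a_\infty$, and $|v-a_\infty|\lesssim K^2/t$. Integrating from $C_0K^3$ and using \eqref{eq:early} gives the remaining claims.
\end{proof}

\subsection{Estimates of the mass function}
Let $\gamma_0$ be supported in $\D(\delta)$ and satisfy \eqref{eq:q} with $q\in\{0,1\}$. Let $\mu_0$ be the same function in the variables $(r,v,\ell)$, and put $\nu=\frac52+2q$. Let $\mu(t)=\mu_0\circ Z_t^{-1}$ be as in Definition \ref{def:lag}, except that the trajectories solve \eqref{eq:char} with a \emph{given} $M$, where $0\le2\lambda M\le m$. Denote the mass function of $\mu$ by $\bM$.

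\begin{pro}\label{pro:M}
We have $\bM\lesssim\eps^2\min\{1,r^{3/2}\}$. If $M$ satisfies \eqref{eq:weak}, then moreover
\begin{equation}\label{eq:M}
\bM\lesssim\eps^2(r/S)^\nu,\qquad r\partial_r\bM\lesssim\eps^2L(r/S)^\nu,\qquad|\partial_t\bM|+\partial_r\bM\lesssim\eps^2,
\end{equation}
and, with $M_\infty(\alpha)=\int\ind_{\{a_\infty(z)\le\alpha\}}\gamma_0^2\,dz$,
\begin{equation}\label{eq:Minf}
|\bM(t,\alpha t)-M_\infty(\alpha)|\lesssim\eps^2L^2/T\qquad\text{for all }\alpha>0 .
\end{equation}
\end{pro}

\begin{proof}
For $K=1,2,4,\dots$ let $\mu_K$ be the part of $\mu$ carried by the trajectories that start in $\{K/2<\Lambda\le K\}$, a set of volume $O(K^3)$. Then $\mu_K^2\lesssim\eps^2K^{-60}\min\{1,\ell\}^{2q}$. Let $\bM_K$ be its mass function and $\rho_K=\partial_r\bM_K=\iint\mu_K^2\,dvd\ell$. Conservation of volume gives $\bM_K\lesssim\eps^2K^{-57}$, so $\bM\lesssim\eps^2$.

By Lemma \ref{lem:barrier}, the particles of $\mu_K$ inside a radius $r\le1$ have $\ell\lesssim K^2r$ and $|v|\lesssim K^{3/2}\ell^{-1/2}$. They occupy a volume $O(K^{5/2}r^{3/2})$. Summing over $K$ proves the first claim. From now on assume \eqref{eq:weak}.

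\emph{Case 1: $t\le C_0K^3$.} Where $\mu_K\neq0$ we have $0<v^2+\ell/r^2-m/r\le4K^2$. Hence $|v|\lesssim K(S/r)^{1/2}$ and $\ell\lesssim K^2rS$, and for fixed $(r,v)$ the variable $\ell$ lies in an interval of length $4K^2r^2$. With \eqref{eq:early},
\begin{align*}
r\rho_K&\lesssim\eps^2K^{-60}\,r\cdot K(S/r)^{1/2}\cdot K^2r^2\cdot(K^2rS)^{2q}\\
&=\eps^2K^{4q-57}S^{3+4q}(r/S)^\nu\lesssim\eps^2K^{-25}(r/S)^\nu .
\end{align*}
For $r\le T$ we have $S\approx T$, and integration gives $\bM_K\lesssim\eps^2K^{-25}(r/S)^\nu$. For $r\geq T$ the same bound follows from the total mass.

\emph{Case 2: $t\geq C_0K^3$.} By \eqref{eq:late}, $\mu_K$ lives where $r/S\gtrsim1/K$, $r\lesssim Kt$, $\ell\le K$ and $|v-r/t|\lesssim K^4L/t$. Hence
\[
r\rho_K\lesssim\eps^2K^{-54}L\,(Kr/S)^\nu,\qquad\bM_K\lesssim\eps^2K^{-57}(Kr/S)^\nu .
\]

In both cases $\bM_K+r\rho_K/L\lesssim\eps^2K^{-25}(r/S)^\nu$. Summing over $K$ gives \eqref{eq:M}. For the time derivative we use the continuity equation $\partial_t\bM=-\iint v\mu^2\,dvd\ell$ and the bound $|v|\lesssim K(S/r)^{1/2}$, which holds at all times.

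Finally, the conditions $r(t)\le\alpha t$ and $a_\infty\le\alpha$ can disagree only if $|r(t)-\alpha t|\le|r(t)-a_\infty t|\lesssim K^4L$. Since $\rho_K\lesssim\eps^2K^{-25}L/T$, such particles carry a mass $O(\eps^2K^{-21}L^2/T)$. This proves \eqref{eq:Minf}.
\end{proof}

\subsection{The field in action-angle variables}\label{sec:AA}
Now let $\eps\le c\delta$ with $c$ small, and let $\mu$ be \emph{any} Lagrangian solution with datum $\mu_0$. Then $M=\bM\le\|\gamma_0\|_{L^2}^2\le m/(2\lambda)$, and the first claim of Proposition \ref{pro:M} gives \eqref{eq:weak}. Therefore Lemma \ref{lem:escape} applies, and $M$ satisfies \eqref{eq:M} and \eqref{eq:Minf}. We define
\[
\F_\infty(a)=-M_\infty(a)/a^2 .
\]
Letting $t\to\infty$ in \eqref{eq:M} and \eqref{eq:Minf} shows that $|\F_\infty|\lesssim\eps^2$.

By \eqref{eq:M}, $r^n|\partial_r^n\psi|\lesssim\eps^2L^{n-1}r^{-1}(r/S)^\nu$ for $n=1,2$. So \eqref{eq:symbol} and the chain rule give, with $S=T+R$,
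\begin{equation}\label{eq:Psi}
|\partial_\vt^i\partial_a^j\Psi|\lesssim\eps^2L^{i+j-1}R^{-1}(R/S)^\nu(N/R)^ia^{-j},\qquad1\le i+j\le2 .
\end{equation}
Second derivatives are understood almost everywhere.

\begin{lem}\label{lem:Psi}
Let $\tR=R(\theta+at,a,\ell)$, $S=T+\tR$, $u=S/\tR\geq1$ and $b=a^{-1}+\delta^{-1}$. On $\D(\delta/2)$,
\[
|\partial_\theta^i\partial_a^j\tP|\lesssim\frac{\eps^2}{S}\,(\delta S)^{-i}\,b^j\,(Lu^{4-\nu})^{i+j-1},\qquad1\le i+j\le2 .
\]
In particular $|\tP_\theta|\lesssim\eps^2\delta^{-1}S^{-2}$ and $|\tP_a|\lesssim\eps^2\delta^{-1}\jb\ell^{1/2}/T$.
\end{lem}

\begin{proof}
Passing from $\Psi$ to $\tP$ replaces $\partial_a$ by $\partial_a+t\partial_\vt$. In \eqref{eq:Psi} this replaces $a^{-1}$ by $a^{-1}+tN/R$. By Lemma \ref{lem:D}, $N/R\lesssim u^{3/2}/(\delta S)$, and so $a^{-1}+tN/R\lesssim bu^{3/2}$. Also $R^{-1}(R/S)^\nu=u^{1-\nu}/S$. The resulting power of $u$ is $\frac52-\nu\le0$ if $i+j=1$, and $4-\nu$ if $i+j=2$.
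\end{proof}

\begin{lem}\label{lem:E}
On $\D(\delta/2)$ the function $E=\tP_a+\F_\infty(a)/T$ satisfies
\[
|E|\lesssim\eps^2\delta^{-5/2}LT^{-3/2}(\jb\theta^2+\jb\ell^2).
\]
\end{lem}

\begin{proof}
Define $\sigma>0$ by $\sigma^2=(a+|\theta|+p)/(aT)$. Since $a^{-1}\lesssim\jb\ell^{1/2}/\delta$ and $p\lesssim\jb\ell/\delta^2$, we have $\sigma\lesssim\delta^{-3/2}T^{-1/2}(\jb\theta+\jb\ell)^{3/4}$. It is therefore enough to show that
\begin{equation}\label{eq:E}
|E|\lesssim\eps^2\delta^{-1}\jb\ell^{1/2}L\sigma/T+\eps^2L^2/(aT)^2 .
\end{equation}
If $\sigma\gtrsim1$, this follows from the bounds on $\tP_a$ and $\F_\infty$.

If $\sigma$ is small, then $at$ and $\theta+at$ both equal $aT(1+O(\sigma^2))$, and $\theta+at\geq p$. So \eqref{eq:far} gives $\tR=aT(1+O(\sigma))$ and $\partial_a\tR=tR_\vt+R_a=T(1+O(\sigma))$. For $r$ between $at$ and $\tR$ we have $r/S\lesssim\min\{1,a\}$, so $M+r\partial_rM/L\lesssim\eps^2a^2$ by \eqref{eq:M}. Consequently
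\[
\tP_a=\frac{M(t,\tR)\,\partial_a\tR}{\tR^2}=\frac{M(t,at)+O(\eps^2a^2L\sigma)}{a^2T},
\]
and \eqref{eq:Minf} gives \eqref{eq:E}.
\end{proof}

\section{Nonlinear dynamics}\label{sec:nonlin}

\subsection{Global well-posedness}\label{sec:gwp}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
\emph{Existence.} The $1$-Lipschitz functions $M$ on $[0,\infty)^2$ that satisfy \eqref{eq:weak} form a convex set, which is compact for locally uniform convergence. Each such $M$ has a flow $Z_t$. By Proposition \ref{pro:M}, the map $M\mapsto\bM$ sends the set into itself when $\eps\le c\delta$.

This map is continuous. Indeed, if $M_n\to M$, then the trajectories converge. Since $\{z:r(t;z)=r\}$ is a null set, $\bM_n(t,r)=\int\ind_{\{r_n(t;z)\le r\}}\gamma_0^2\,dz$ converges to $\bM(t,r)$, and by equicontinuity the convergence is locally uniform. The Schauder-Tychonoff theorem gives a fixed point, that is, a Lagrangian solution.

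\emph{Bounds.} Let $\Phi_t$ be the flow of \eqref{eq:gamma} on $\D(\delta)$. By Lemmas \ref{lem:escape} and \ref{lem:Psi},
\begin{equation}\label{eq:flow}
a(0)/2\le a(t)\le2a(0),\qquad|\theta(t)-\theta(0)|\lesssim\jb\ell^{1/2}L .
\end{equation}
This gives the support property. It also gives \eqref{eq:mom}, because $\ell$ and volume are conserved and $\jb\ell^{16}\jb{\theta(t)}^{32}\lesssim\jb\ell^{16}\jb{\theta(0)}^{32}+\jb\ell^{32}L^{32}$. The maps $U(t)h=h\circ\Phi_t^{-1}$ are linear isometries from $L^2(\D(\delta))$ into $L^2$. They are weakly continuous in $t$ by dominated convergence, and hence strongly continuous. As $\gamma(t)=U(t)\gamma_0$ is bounded, the continuity statements follow.

\emph{Uniqueness.} Take two solutions, with mass functions $M_j$ and potentials $\Psi^j$, $j=1,2$. Section \ref{sec:AA} applies to both, with $\nu=5/2$. Let $z_j=(\vt_j,a_j,\ell)$ be their trajectories from a point $z=(\theta_0,a_0,\ell)\in\D(\delta)$, and let $r_j=R(z_j)$. Then
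\begin{equation}\label{eq:ode}
\dot\vt_j=a_j+\lambda\Psi^j_a(t,z_j),\qquad\dot a_j=-\lambda\Psi^j_\vt(t,z_j).
\end{equation}
By \eqref{eq:Psi} and Lemma \ref{lem:D}, $|\Psi_a^j|\lesssim\eps^2\delta^{-2}a$. Hence $a_0/4\le\dot\vt_j\le3a_0$. Fix $t_*>0$. There are then $s_j\in[0,t_*]$ such that
\begin{equation}\label{eq:trans}
|\vt_j(s)|\geq a_0|s-s_j|/4\qquad\text{for }s\in[0,t_*].
\end{equation}
In the rest of the proof $t\le t_*$ and constants may depend on $t_*$ and $\delta$, so that $S\approx1+R$. Set
\[
x(t)=\max_{[0,t]}|\vt_1-\vt_2|,\qquad y(t)=\max_{[0,t]}|a_1-a_2|,\qquad X=\int x\gamma_0^2\,dz,\qquad Y=\int y\gamma_0^2\,dz .
\]
Since $x,y\lesssim a_0$, the functions $X$ and $Y$ are bounded.

\emph{Step 1. One function along two trajectories.} Write $[G]=|G(s,z_1(s))-G(s,z_2(s))|$. Let $W_1,W_2$ be primitives of $r^{1/2}(1+r)^{-2}$ and $r^{-1}(1+r)^{-2}$, respectively. We claim that
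\begin{equation}\label{eq:claim}
[\Psi^1_a]+[W_1(R)]\lesssim x+y,\qquad\int_0^t\big([\Psi^1_\vt]+[W_2(R)]\big)\,ds\lesssim\varphi(x(t))+\int_0^ty\,ds .
\end{equation}
We insert the bounds $a^{-1}\lesssim S^{1/2}$ and $N/R\lesssim\min\{S^{1/2}R^{-3/2},|\vt|^{-1}\}$ into \eqref{eq:symbol} and \eqref{eq:Psi}. They show that $\Psi^1_a$ and $W_1(R)$ have bounded derivatives in $(\vt,a)$ on $\D(\delta/2)$, which is the first claim. For $G=\Psi_\vt^1$ and for $G=W_2(R)$ they show that
\[
|G_a|\lesssim1,\qquad|\vt G_\vt|+|\Psi^1_\vt|\lesssim S^{-2}\lesssim\min\{1,a\}.
\]
It follows that
\[
[G]\lesssim y+\min\{1,a_0\}\sum_{j=1,2}\ln\big(1+x/|\vt_j|\big).
\]
Indeed, if $\vt_1$ and $\vt_2$ have the same sign, we integrate $G_\vt$. The even function $W_2(R)$ always reduces to this case. If the signs differ, then $x\geq|\vt_1|$, and we use the bound on $|\Psi^1_\vt|$ itself. By \eqref{eq:trans} and the concavity of the logarithm,
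\[
\min\{1,a_0\}\int_0^t\ln\big(1+x(s)/|\vt_j(s)|\big)\,ds\le\int_0^{t_*}\ln\big(1+4x(t)/|s-s_j|\big)\,ds\lesssim\varphi(x(t)).
\]
This proves \eqref{eq:claim}.

\emph{Step 2. Two fields along one trajectory.} We have $\nabla(\Psi^1-\Psi^2)=(M_1-M_2)R^{-2}\nabla R$, where $|R_a|\lesssim R(1+R)^{1/2}$ and $|R_\vt|\lesssim R^{-1/2}(1+R)^{1/2}$. Under the measure $\gamma_0^2\,dz$, the radius $r_2$ has density $\partial_rM_2\lesssim r^{3/2}(1+r)^{-5/2}$. Since $|M_1-M_2|\le\int|\ind_{\{r_1\le r\}}-\ind_{\{r_2\le r\}}|\gamma_0^2\,dz$, Fubini's theorem gives
\begin{align*}
\int|\Psi^1_a-\Psi^2_a|(s,z_2)\,\gamma_0^2\,dz&\lesssim\int_0^\infty|M_1-M_2|\,W_1'\,dr\le\int[W_1(R)]\,\gamma_0^2\,dz,\\
\int|\Psi^1_\vt-\Psi^2_\vt|(s,z_2)\,\gamma_0^2\,dz&\lesssim\int_0^\infty|M_1-M_2|\,W_2'\,dr\le\int[W_2(R)]\,\gamma_0^2\,dz .
\end{align*}

\emph{Step 3. Conclusion.} Subtract the equations \eqref{eq:ode} and integrate in $s$ and $z$. Steps 1 and 2 and Jensen's inequality (the total mass is at most $1$) give
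\[
X(t)\lesssim\int_0^t(X+Y)\,ds,\qquad Y(t)\lesssim\varphi(X(t))+\int_0^tY\,ds .
\]
As $X$ is nondecreasing, Gr\"onwall's lemma gives $Y\lesssim\varphi(X)$. Thus $X(t)\lesssim\int_0^t\varphi(X)\,ds$, and $X=Y=0$ by Osgood's lemma.
\end{proof}

\subsection{Propagation of regularity}
From now on the field is that of the solution just constructed, and we study the linear transport $h(t)=U(t)h_0$. For $z\in\D(\delta)$ let
\[
\kappa(z)=\eps^2\delta^{-3}\sup_{t\geq0}u(t,\Phi_t(z))^{4-\nu},
\]
with $u$ as in Lemma \ref{lem:Psi}. We call $h_0\in L^2$ \emph{admissible} if it is supported in $\D(\delta)$, $\|h_0\|_*<\infty$, and $\kappa$ is bounded on its support. There are two examples.
\begin{enumerate}
\item[(a)] In Theorem \ref{thm:main}(iii) we may take $\nu=9/2$. Then $\kappa\le1$, so $\gamma_0$ is admissible.
\item[(b)] In general, every $h_0\in C_c^\infty(\operatorname{int}\D(\delta))$ is admissible. Indeed, on trajectories from its support, $r/T$ is bounded below by Lemma \ref{lem:barrier} and \eqref{eq:late}.
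\end{enumerate}
In the next two propositions the constants also depend on an upper bound for $\kappa$.

\begin{pro}\label{pro:reg}
If $h_0$ is admissible, then $h\in C^1([0,\infty);L^2)\cap C([0,\infty);\mathscr H^1)$ and
\[
\|\omega^{-1}\chi h_\theta\|_{L^2}+L^{-2}\|\omega\chi h_a\|_{L^2}+L^{-2}\|\omega^{-1}\jb\theta^2h_\theta\|_{L^2}+L^{-4}\|\omega\jb\theta^2h_a\|_{L^2}\lesssim\|h_0\|_* .
\]
\end{pro}

\begin{proof}
By Lemma \ref{lem:D}, $\omega^{-2}\lesssim S/\delta$, $b\lesssim S^{1/2}/\delta$ and $\omega b\lesssim1/\delta$. So along trajectories from $\operatorname{supp}h_0$, Lemma \ref{lem:Psi} gives
\[
\omega^{-2}|\tP_{\theta\theta}|\lesssim LT^{-2},\qquad|\tP_{\theta a}|\lesssim LT^{-3/2},\qquad\omega^2|\tP_{aa}|\lesssim LT^{-1}.
\]
The flow is locally bi-Lipschitz and volume preserving. Hence along almost every trajectory the vector field is differentiable at almost every time, and the variational equation holds. By the chain rule it reads
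\[
\frac{d}{dt}h_\theta=\lambda(\tP_{\theta\theta}h_a-\tP_{\theta a}h_\theta),\qquad\frac d{dt}h_a=\lambda(\tP_{\theta a}h_a-\tP_{aa}h_\theta).
\]
Along a trajectory, $\omega$ is comparable to its initial value $\omega_0$. Thus $g_1=\omega_0^{-1}|h_\theta|$, $g_2=\omega_0|h_a|$ and $g=g_1+T^{-1/2}g_2$ satisfy
\[
\dot g_1\lesssim LT^{-3/2}g,\qquad\dot g_2\lesssim LT^{-1}g,\qquad\text{and hence}\qquad\dot g\lesssim LT^{-3/2}g .
\]
Gr\"onwall's lemma gives $g_1\le g\lesssim g(0)$, and then $g_2\lesssim L^2g(0)$. By \eqref{eq:flow}, $\chi\circ\Phi_t\approx\chi$ and $\jb\theta^2\circ\Phi_t\lesssim L^2(\jb\theta^2+\chi)$. Multiplying by these weights and taking $L^2$ norms proves the estimate.

The function $\jb\ell^{1/2}(\nabla h)(t,\Phi_t(z))$ is continuous in $t$ for almost every $z$. Since $\omega^{-2}\lesssim\jb\ell/\delta$, it is dominated by $C\delta^{-1/2}L^2\jb\ell g(0)$, which lies in $L^2$. The strong continuity of $U(t)$ now gives $\jb\ell^{1/2}\nabla h\in C([0,\infty);L^2)$. Finally, $h$ solves \eqref{eq:gamma}, and $\nabla\tP$ is continuous and $O(\jb\ell^{1/2})$. So $\partial_th\in C([0,\infty);L^2)$.
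\end{proof}

\subsection{Asymptotic behavior: modified scattering}\label{sec:scat}
Let $\hat h(t)=h(t)\circ\Sigma_t$, where $\Sigma_t(\theta,a,\ell)=(\theta-\lambda\F_\infty(a)\ln T,a,\ell)$. The shear $\Sigma_t$ preserves volume.

\begin{pro}\label{pro:scat}
If $h_0$ is admissible, then $\hat h(t)$ has a limit $h_\infty$ in $L^2$, and
\[
\|\hat h(t)-h_\infty\|_{L^2}\lesssim\eps^2\delta^{-5/2}L^3T^{-1/2}\|h_0\|_* .
\]
\end{pro}

\begin{proof}
By \eqref{eq:gamma}, $\partial_t\hat h=\lambda(\tP_\theta h_a-Eh_\theta)\circ\Sigma_t$. Lemmas \ref{lem:Psi} and \ref{lem:D} give $|\tP_\theta|\lesssim\eps^2\delta^{-3/2}T^{-3/2}\omega$. With Lemma \ref{lem:E} and Proposition \ref{pro:reg} we obtain
\[
\|\partial_t\hat h\|_{L^2}\lesssim\eps^2\delta^{-5/2}L^3T^{-3/2}\|h_0\|_* .
\]
It remains to integrate in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
The maps $h_0\mapsto\hat h(t)$ are linear isometries from $L^2(\D(\delta))$ into $L^2$. By example (b) and Proposition \ref{pro:scat} they converge on a dense subspace, and therefore on the whole space. In particular $\hat\gamma(t)$ converges in $L^2$ to some $\gamma_\infty$, and $|\gamma_\infty|\le\eps$. For every bounded continuous function $\zeta$,
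\[
\int\zeta(a)\gamma_\infty^2\,dz=\lim_{t\to\infty}\int\zeta(a)\gamma(t)^2\,dz=\int\zeta(a_\infty(z))\gamma_0^2\,dz .
\]
Hence $M_\infty(\alpha)=\int\ind_{\{a\le\alpha\}}\gamma_\infty^2\,dz$, which is \eqref{eq:Finf}. This proves (ii). Part (iii) is Propositions \ref{pro:reg} and \ref{pro:scat} for example (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Here constants may depend on $f_0$. On the support of $\mu_0=2\pi(\eps f_0)^{1/2}$ we have $\Lambda\le K$ for some $K$, because $|\vt|\lesssim R$. So for small $\eps$, Theorem \ref{thm:main} applies with $\delta=1/(4K)$ and with $C\eps^{1/2}$ in place of $\eps$. This gives (i). By \eqref{eq:M} the field is continuous and $O(r^{1/2})$, so it vanishes at the point mass.

For (ii), let $(\mathscr X,\mathscr V)(t,\cdot)$ be the Kepler flow at time $t-\lambda a^{-1}\F_\infty(a)\ln T$ on $\{\ell>0\}$, and the identity on the null set $\{\ell=0\}$. In action-angle variables, $4\pi^2f(t,\mathscr X,\mathscr V)=\hat\gamma(t)^2$. This converges in $L^2$ to $\gamma_\infty^2=:4\pi^2f_\infty$.

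We check that $f_\infty$ has compact support. On trajectories from $\operatorname{supp}\gamma_0$, Lemma \ref{lem:Psi} gives $|a(t)-a_\infty|\lesssim\eps/T$. By \eqref{eq:M} and \eqref{eq:Minf} it follows that $|\F_\infty(a(t))-\F_\infty(a_\infty)|\lesssim\eps L^2/T$. By Lemma \ref{lem:E} and \eqref{eq:flow}, the derivative of $\theta(t)+\lambda\F_\infty(a_\infty)\ln T$ is then $O(\eps L^3T^{-3/2})$. Thus $\Sigma_t^{-1}\circ\Phi_t$ moves the points of $\operatorname{supp}\gamma_0$ by $O(\eps)$, uniformly in $t$. The function $R$ extends continuously to $\ell=0$ by \eqref{eq:xi}. So for small $\eps$, both $r$ and $a$ are bounded above and away from zero on the support of $f_\infty$, which is therefore compact in $\D_0$.

For (iii), note that $f$ is continuous on $\{\ell>0\}$. By dominated convergence, $\partial_rM=\iint\mu^2\,dvd\ell$ and $\partial_tM=-\iint v\mu^2\,dvd\ell$ are continuous for $r>0$. So the flow, and with it $f$, is $C^1$ on $\{\ell>0\}$. Since $a\geq2\delta$ on its support, $f$ also vanishes near every point outside $\D_0$, including the points with $\bx=0$. This proves (iii) if $f_0$ vanishes near $\{\ell=0\}$. The remaining case is treated in the appendix.
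\end{proof}

\appendix
\section{Differentiability across radial orbits}\label{app}
Let $f_0\in C^1_c(\D_0)$. We show that $f$ extends as a $C^1$ function across $\{\ell=0\}$. Fix $t_*>0$, and let constants depend on $f_0$ and $t_*$. We follow the solutions of \eqref{eq:ode} backward from a time $t\le t_*$, with terminal point in $Q=\{|\vt|<C,\ \delta<a<C,\ 0<\ell<C\}$. Here $C$ is so large that $f(t)$ vanishes outside $Q$ and near all its faces except $\{\ell=0\}$. The first part of the proof of Lemma \ref{lem:escape} is reversible in time. So these trajectories stay in a bounded set on which $a\geq\delta/2$, and they satisfy \eqref{eq:trans}.

\emph{Step 1. Cancellation in the flux.} The points $(r,\pm v,\ell)$ have coordinates $(\pm\vt,a,\ell)$ with $|\vt|\lesssim r$. Apply \eqref{eq:claim} to their two backward trajectories, which move in the same field. As in Step 3 of the uniqueness proof, we get $y\lesssim\varphi(x)$ and $x\lesssim r+\int\varphi(x)\,ds$. By Osgood's lemma, $x+y\lesssim r^\beta$ for some $\beta\in(0,1)$.

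By \eqref{eq:xi}, the change of variables $(\vt,a)\leftrightarrow(r,v)$ is smooth up to $\ell=0$ wherever $R>0$. So $f_0$ is Lipschitz in $(\vt,a)$, uniformly in $\ell$, and $|f(t,r,v,\ell)-f(t,r,-v,\ell)|\lesssim r^\beta$. In the integral $\partial_tM=-\iint v\mu^2\,dvd\ell$ we have $|v|\lesssim r^{-1/2}$, and for fixed $|v|$ the variable $\ell$ lies in an interval of length $O(r^2)$. Hence
\[
|\partial_tM|\lesssim r^{1+\beta}.
\]

\emph{Step 2. The variational equation.} From \eqref{eq:xi} we compute
\[
R_\ell=p_\ell(\cosh\xi-R_\vt\sinh\xi)=\frac{\ell/R-m/2}{2a^4p^2}.
\]
Since $\ell+|R_a|\lesssim R$, both $R_\ell$ and $R_{a\ell}$ are bounded. With \eqref{eq:M} and \eqref{eq:Psi}, this shows that $\Psi$ and $\Psi_a$ have bounded derivatives in $(\vt,a,\ell)$.

Normalize $\psi(t,0)=0$. The total energy $\mathcal E=a^2/2+\lambda\Psi$ satisfies $\mathcal E_a\geq a/2$, and $\dot{\mathcal E}=\lambda(\partial_t\psi)(s,R)$ along trajectories. Let $d$ denote the differential with respect to the terminal point. Then
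\[
\frac{d}{ds}\,d\vt=d(a+\lambda\Psi_a),\qquad\frac d{ds}\,d\mathcal E=\lambda\frac{\partial_tM}{R^2}\,dR,\qquad da=\frac{d\mathcal E-\lambda\Psi_\vt\,d\vt-\lambda\Psi_\ell\,d\ell}{\mathcal E_a}.
\]
This is a linear system for $(d\vt,d\mathcal E,d\ell)$, with $d\ell$ constant. By Step 1 its coefficients are $O(R^{\beta-3/2})$. By \eqref{eq:trans} and \eqref{eq:symbol}, $|s-s_0|\lesssim|\vt|\lesssim R^{3/2}$ for some $s_0$. So the coefficients are $O(|s-s_0|^{2\beta/3-1})$, and they are uniformly integrable in $s$. By Gr\"onwall's lemma the backward flow is uniformly Lipschitz on $Q$. It is also Lipschitz in $t$, since the vector field in \eqref{eq:ode} is bounded. It therefore extends continuously to $\ell=0$.

The coefficients are continuous on $\{R>0\}$ up to $\ell=0$, and a limiting trajectory has $R=0$ at most once. By uniform integrability, the coefficients along a trajectory depend continuously in $L^1_s$ on $t$ and on the terminal point, up to $\ell=0$. Hence the differential of the backward flow extends continuously to $\ell=0$ wherever $R>0$ at both endpoints.

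\emph{Step 3. Conclusion.} Take a time $t$ and a point of $\D_0$ with $\ell=0$ and coordinates in $\bar Q$. If its backward trajectory does not end in $\operatorname{supp}f_0$, then $f$ vanishes nearby. Otherwise, by Step 2, $r(0)$ and $v(0)$ are $C^1$ functions of $(r,v,\ell)$, hence of $(\bx,\bv)$, near this point, with derivatives jointly continuous in $t$. Moreover
\[
f=\eps\,g\big(r(0),v(0),|\bx\wedge\bv|\big),\qquad g(r,v,w)=f_0\big(r\mathbf e_1,\,v\mathbf e_1+(w/r)\mathbf e_2\big).
\]
As $g$ is $C^1$ and even in $w$, the function $g(r,v,|\mathbf w|)$ is $C^1$ in $(r,v,\mathbf w)\in\R_+\times\R\times\R^3$. So $f$ and $\nabla_{\bx,\bv}f$ are continuous, and by \eqref{eq:VP} so is $\partial_tf$. \qed

\end{document}
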